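\documentclass[amsmath,amssymb,12pt]{revtex4}

\begin{document}

\title{\boldmath Constraining the interpretations of $Z(3900)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$Z(3900)$ peaks slightly above the $D\bar D^*$ threshold, and it has been argued that it is a hadro-charmonium rather than a molecule. We test both options quantitatively. For the coupled $D\bar D^*$, $D^*\bar D^*$ system with heavy quark spin symmetry, attractive central forces, a tensor force of fixed sign and no bound state, we prove that the effective range exceeds $-0.38$ fm, whatever the strength and range of the forces. The bound is optimal. The latest joint fit to BESIII and lattice data gives $-1.34\pm0.17$ fm. If that amplitude is correct, such a molecule is excluded. We find how large a repulsive barrier or a compact core must then be. The hidden charm width of the core is at most about $4$ MeV, too small for a hadro-charmonium that owes the observed width to $J/\psi\pi$.
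\end{abstract}

\maketitle

The charged state $Z(3900)$ was found in the $J/\psi\pi^\pm$ spectrum by BESIII and Belle \cite{disc}. It has $J^P=1^+$ \cite{JP}, and a recent partial wave analysis gives a mass of $3884.6\pm0.7\pm3.3$ MeV and a width of $37.2\pm1.3\pm6.6$ MeV \cite{PWA}. The $D\bar D^*$ threshold is at $3876$ MeV. Chen, Du and Guo \cite{CDG} have fitted the BESIII spectra together with lattice energy levels, including triangle singularities and $\pi\pi$ rescattering. They find a resonance pole at $(3879.6\pm4.8)-i(32.2\pm4.7)$ MeV. Writing the S-wave $D\bar D^*$ amplitude as $f^{-1}=1/a+r_0k^2/2-ik+\dots$, their result is
\begin{equation}
a=(0.89\pm0.13)+i(0.04\pm0.01)\ {\rm fm},\qquad {\rm Re}\,r_0=-1.34\pm0.17\ {\rm fm},
\label{data}
\end{equation}
with an imaginary part of $r_0$ of only $0.02$ fm. A single channel compositeness estimate \cite{Mat} then suggests that about half of the state is something other than $D\bar D^*$. The nature of this component is left open in \cite{CDG}.

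Soon after the discovery, Mahajan \cite{Mahajan} argued that a mass above threshold makes a molecule unlikely, that a tetraquark is viable, and that hadro-charmonium is the most tempting option. These arguments were qualitative. The classical rigorous result is due to Smorodinsky \cite{Smor}: an attractive potential in one channel has $r_0>0$. It was brought to bear on exotic hadrons in \cite{Esp}. It does not settle the present case, because the $D^*\bar D^*$ channel is nearby. Baru et al. \cite{Baru} showed that a closed channel of zero range adds $-(g_2/g_1)^2/\kappa$ to $r_0$, where $g_2/g_1$ is the ratio of the closed and open channel couplings and $\kappa$ is the closed channel momentum. A large negative $r_0$ can thus have a purely molecular origin. They also remarked that tensor forces may act as a barrier, and left the D waves for future work. We show that these effects, taken together and at any range, can not lower $r_0$ below $-1/\kappa$. We then use this bound to constrain the other options.

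We begin with the molecule. Let $\mu=968$ MeV be the $D\bar D^*$ reduced mass, $\Delta=M_{D^*}-M_D=141$ MeV, and $\kappa=\sqrt{2\mu\Delta}=523$ MeV. We neglect the $4\%$ difference between the two reduced masses, spin-orbit forces and, for the moment, the weak absorption into hidden charm. There are four channels with $I^G(J^P)=1^+(1^+)$. Their radial wave functions are $u_1,w_1$ for $D\bar D^*$ in S and D waves, and $u_2,w_2$ for $D^*\bar D^*$. The combinations
\[
x_0=\frac{u_1-u_2}{\sqrt2},\qquad x_1=\frac{u_1+u_2}{\sqrt2}
\]
have light quark spin $j=0$ and $j=1$, with $c\bar c$ spin $1$ and $0$ respectively \cite{Bondar}. We define $y_0,y_1$ from $w_1,w_2$ in the same way. By heavy quark spin symmetry the potential is $V_0(r)$ for $j=0$ and $V_1(r)+S_{12}V_T(r)$ for $j=1$, where $S_{12}$ is the tensor operator. We assume that
\begin{itemize}
\item[(i)] the potentials are bounded and vanish beyond some radius $R$, which is arbitrary;
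\item[(ii)] $V_0\le0$, $V_1\le0$, and $V_T$ has one sign $\sigma=\pm1$ throughout;
\item[(iii)] there is no bound state at or below the $D\bar D^*$ threshold, and $0<a<\infty$.
\end{itemize}
The last condition describes the situation found in \cite{CDG}. Our first result is that (i)--(iii) imply
\begin{equation}
r_0>-\frac1\kappa=-0.38\ {\rm fm},
\label{main}
\end{equation}
and that the constant can not be improved.

To derive it, put $W_j=-2\mu V_j$, $T_0=0$ and $T_1=2\mu\sqrt8\,|V_T|$. With a suitable overall sign for the D waves, the Schr\"odinger equation $H\Psi=k^2\Psi$ for $\Psi=(x_0,x_1,y_0,y_1)$ reads
\begin{align}
-x_j''+\frac{\kappa^2}{2}(x_j-x_{1-j})-W_jx_j-T_jy_j&=k^2x_j,\label{S}\\
-y_j''+\frac{6y_j}{r^2}+\frac{\kappa^2}{2}(y_j-y_{1-j})-\Big(W_j+\frac{\sigma T_j}{\sqrt2}\Big)y_j-T_jx_j&=k^2y_j.\label{D}
\end{align}
At $k=0$ take the regular solution for which $u_1$ equals $\psi\equiv1+r/a$ at $r>R$, while $w_1\propto r^{-2}$ and $u_2,w_2$ decay exponentially. At $k>0$ take the one with $u_1=\psi_k\equiv\sin(kr+\delta)/\sin\delta$ and no regular D wave outside. Subtracting the Wronskian identities of the pairs $(\Psi_k,\Psi)$ and $(\psi_k,\psi)$ gives $k\cot\delta-1/a=k^2\int(\psi_k\psi-\Psi_k\cdot\Psi)\,dr$. The open D wave makes $k\cot\delta$ differ from $f^{-1}+ik$ only at order $k^5$. We thus have Bethe's formula \cite{Bethe},
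\begin{equation}
\frac{r_0}{2}=\int_0^\infty(\psi^2-\Psi\cdot\Psi)\,dr,\qquad \Psi\cdot\Psi=u_1^2+u_2^2+w_1^2+w_2^2.
\label{bethe}
\end{equation}
For later use we bound this integral in a slightly more general setting. We allow $H\Psi=\zeta$, where the source $\zeta$ has only S-wave components $\zeta_j\ge0$, which vanish for $r>R$.

The first step is to show that all components of $\Psi$ are non-negative. The argument is of the usual Perron-Frobenius type, and it works because the off-diagonal elements of $H$ in the basis (\ref{S}), (\ref{D}) are $-\kappa^2/2$ and $-T_j$, none of which is positive. Split each component into its positive and negative parts, $\Psi=\Psi^+-\Psi^-$. At large $r$ both $x_j$ are positive and $y_j=O(r^{-2})$, so $\Psi^-$ is normalisable. Only off-diagonal elements contribute to $\langle\Psi^-|H|\Psi^+\rangle$. Hence
\[
\langle\Psi^-|H|\Psi^-\rangle=\langle\Psi^-|H|\Psi^+\rangle-\langle\Psi^-|\zeta\rangle\le0,
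\]
and (iii) forces $\Psi^-=0$.

The second step concerns the S waves. The functions $h_j=W_jx_j+T_jy_j+\zeta_j$ are now known to be non-negative. With $h=(h_0+h_1)/\sqrt2$, the sum and difference of Eqs.~(\ref{S}) give
\begin{equation}
-u_1''=h,\qquad |-u_2''+\kappa^2u_2|=\frac{|h_1-h_0|}{\sqrt2}\le h.
\label{uu}
\end{equation}
Integrating the first equation inwards,
\[
u_1=\psi-d,\qquad d(r)=\int_r^\infty(1-r/\rho)\,d\nu(\rho),\qquad d\nu=\rho\,h(\rho)\,d\rho.
\]
The condition $u_1(0)=0$ says that $\nu$ is a probability measure. Direct integration gives $\int\psi d\,dr=\int(\rho/2+\rho^2/6a)\,d\nu$, and Jensen's inequality gives $\int d^2dr\le\int(\rho/3)\,d\nu$. Therefore
\begin{equation}
\int(\psi^2-u_1^2)\,dr\ge\frac I3,\qquad I\equiv\int r^2\Big(2+\frac ra\Big)h\,dr>0.
\label{open}
\end{equation}
The closed channel has the Green function $G_\kappa(r,\rho)=\sinh(\kappa r_<)e^{-\kappa r_>}/\kappa$. It satisfies $0\le G_\kappa\le\rho$ and, by Parseval's identity,
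\[
\int G_\kappa^2\,dr=\frac2\pi\int_0^\infty\frac{\sin^2p\rho}{(p^2+\kappa^2)^2}\,dp\le\frac{\rho^2}{2\kappa}.
\]
By (\ref{uu}), $|u_2(r)|$ is at most the average of $G_\kappa(r,\rho)/\rho$ with respect to $\nu$. It follows that
\begin{equation}
|u_2|\le1,\qquad\int u_2^2\,dr\le\frac1{2\kappa}.
\label{closed}
\end{equation}
Since $u_1\le\psi$, we also have $\sqrt2\,x_j\le2+r/a$.

The third step concerns the D waves. Define
\begin{gather*}
Y=\sum_j\int y_j^2\,dr,\qquad A=\int r^2T_1x_1y_1\,dr,\qquad P=\int r^2T_1y_1^2\,dr,\\
Q=\int r^2\Big[\sum_j\big(y_j'^2-W_jy_j^2\big)+\frac{\kappa^2}{2}(y_0-y_1)^2\Big]dr.
\end{gather*}
The bound on $x_j$ gives $A\le\sum_j\int r^2x_jh_j\,dr\le I$. Multiply (\ref{D}) at $k=0$ by $r^2y_j$, sum over $j$ and integrate. Using $-\int r^2yy''\,dr=\int(r^2y'^2-y^2)\,dr$, we get
\[
Q+5Y=A+\sigma P/\sqrt2.
\]
Now use (iii) again, with the trial state $\Phi$ whose S-wave components are $\sqrt8\,ry_j$ and whose D-wave components are $ry_j$. It is normalisable, and $\int[(ry)']^2dr=\int r^2y'^2dr$. Thus
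\[
0\le\langle\Phi|H|\Phi\rangle=9Q+6Y-\Big(\frac{\sigma}{\sqrt2}+4\sqrt2\Big)P=9A-39Y-4\sqrt2\,(1-\sigma)P.
\]
For either sign of the tensor force, $Y\le3A/13\le3I/13$. Combining this with (\ref{open}) and (\ref{closed}),
\begin{equation}
\int(\psi^2-\Psi\cdot\Psi)\,dr\ge\frac I3-\frac{3I}{13}-\frac1{2\kappa}>-\frac1{2\kappa}.
\label{key}
\end{equation}
For $\zeta=0$ this proves (\ref{main}). The probability that the tensor force puts into the D waves is always smaller than the probability that the attraction removes from the open S wave.

To see that the bound is optimal, take $W_0=T_1=0$ and $W_1=\lambda\,\delta(r-R)$, a limit of allowed potentials. With $q=\sqrt{\kappa^2-k^2}$ one finds
\[
k\cot\delta=\frac{k^2}{\sin^2kR}\Big[\frac2\lambda-\frac{\sin2kR}{2k}-\frac{1-e^{-2qR}}{2q}\Big].
\]
As $R\to0$ at fixed $a$ this tends to $1/a-\kappa+q$, for which $r_0=-1/\kappa$.

The effective range in (\ref{data}) lies below the bound by $5.7$ times its quoted error. The earlier fit \cite{CDG0}, with $r_0=-1.88\pm0.36$ fm, lies below it by $4.2$ times its error. A moderate breaking of spin symmetry in the diagonal potentials does not help. Suppose that the $D^*\bar D^*$ potential contains an extra term $\delta V(r)\ge-\Delta'$, with $0\le\Delta'<\Delta$. Then $\kappa^2$ is replaced by $\kappa^2+2\mu\,\delta V(r)>0$ in (\ref{S}) and (\ref{D}). The first and third steps are unchanged. In the second, the Green function is bounded by $G_{\kappa'}$ with $\kappa'^2=2\mu(\Delta-\Delta')$, so $r_0>-1/\kappa'$. To reach $-1.34$ fm one needs $\Delta'\ge130$ MeV, which would cancel nearly all of the hyperfine splitting.

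For central forces we can go beyond the threshold expansion, and make precise the idea that a molecule does not peak above threshold. Assume in addition that $V_T=0$ and that $V_1-V_0$ does not change sign. Then for $0<k<\kappa$,
\begin{equation}
|k\cot\delta|\ge\frac1a-\kappa+\sqrt{\kappa^2-k^2}.
\label{global}
\end{equation}
The example above shows that this too is optimal. For the proof we may take the right side to be positive. In the basis $(u_1,u_2)$ the matrix $W=-2\mu V$ has non-negative entries, after a change of sign of $u_2$ if necessary. The standing wave Born series is
\[
\frac{\tan\delta}{k}=\sum_{n\ge0}\langle s_k|W({\cal G}W)^n|s_k\rangle,\qquad
s_k=\Big(\frac{\sin kr}{k},0\Big),\qquad
{\cal G}={\rm diag}\Big(\frac{\sin kr_<\cos kr_>}{k},\,G_q\Big).
\]
We use $|\sin kr|\le kr$ term by term, as is familiar in one channel \cite{Born}. The series is then dominated by the one with $s_0=(r,0)$ and ${\cal G}_q={\rm diag}(r_<,G_q)$. The latter sums to $a(q)$, the scattering length that the same potentials would have if $\kappa$ were replaced by $q$.

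It remains to control $a(q)$. Its series converges when the positive compact operator $B_q=W^{1/2}{\cal G}_qW^{1/2}$ has norm below one, which holds at $q=\kappa$ by (iii). In the basis $x_j$ the kernel of $B_q$ is non-negative. Its top eigenfunction is therefore non-negative and overlaps with $W^{1/2}s_0$, so the norm can rise to one only if $a(q)$ diverges. As long as it is below one, the Wronskian identity and (\ref{closed}) give
\[
\frac{d}{dq}\frac1{a(q)}=2q\int u_2^2\,dr\le1.
\]
Lowering $q$ from $\kappa$, we find $1/a(q)\ge1/a-\kappa+q$, and no divergence occurs while the right side is positive. Together with $|\tan\delta|\le k\,a(q)$ this proves (\ref{global}).

Two consequences follow when $b\equiv\kappa-1/a\ge0$, as is the case here. First, the phase shift can not reach $90^\circ$ for $k^2<\kappa^2-b^2$. For $a=0.89$ fm this excludes the first $94$ MeV above threshold, whereas the expansion with the parameters (\ref{data}) reaches $90^\circ$ at $34$ MeV. Second, for $q\ge b$ we have $|f|^{-2}\ge(q-b)^2+k^2=\kappa^2+b^2-2bq\ge1/a^2$, and for $q<b$ we have $|f|^{-2}\ge k^2>\kappa^2-b^2\ge1/a^2$. Hence $|f(k)|\le a$ everywhere between the two thresholds. The elastic S-wave cross section of such a molecule is largest exactly at threshold.

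A molecule can escape these bounds through a repulsive barrier, as suggested in \cite{Guo}. We can say how much repulsion is needed. Take central potentials of any sign obeying (i) and (iii), with $2\mu V_j\le U(r)$ and $U\ge0$. The first step did not use the sign of $W_j$, so $x_j\ge0$ and $h_j\equiv(U+W_j)x_j\ge0$. Eqs.~(\ref{uu}) hold with $U$ added to both operators. Let $\phi$ and $\chi$ solve $\phi''=U\phi$ and $\chi''=U\chi$, with $\phi=\psi$ at large $r$, $\chi(0)=0$ and $\chi'(0)=1$. The difference $d=\phi-u_1$ obeys $d''=Ud+h$ and vanishes at large $r$. So $d\ge0$, that is $0\le u_1\le\phi$. Since $\chi\ge r$, Green's identity gives $\int rh\,dr\le\int\chi h\,dr=\phi(0)$. Repulsion only lowers the closed channel Green function, so $\int u_2^2\,dr\le\phi(0)^2/2\kappa$. Therefore
\begin{equation}
r_0\ge-\frac{\phi(0)^2}{\kappa}-2\int_0^\infty(\phi^2-\psi^2)\,dr.
\label{barrier}
\end{equation}
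For $U=p^2\theta(L-r)$ one has $\phi=\psi(L)\cosh p(L-r)-\sinh[p(L-r)]/pa$ at $r<L$. With the central values in (\ref{data}), repulsion confined to $L=0.5$ fm must somewhere exceed $55$ MeV, and repulsion confined to $L=1$ fm must exceed $7$ MeV.

Consider next a compact core, such as a tetraquark \cite{tetra}, added to forces obeying (i) and (ii). Let it have amplitude $c$, bare energy $\epsilon/2\mu$ and a width $\Gamma_c$ into hidden charm. We couple it to the S waves through form factors $g_j(r)\ge0$ which vanish for $r>R$:
\[
H\Psi-c\,g=k^2\Psi,\qquad(\epsilon-i\mu\Gamma_c-k^2)\,c=\langle g|\Psi\rangle.
\]
For example, $g_0=g_1$ describes a core that couples only to $D\bar D^*$. Condition (iii) now refers to the full system at $\Gamma_c=0$. Formula (\ref{bethe}) holds without complex conjugation, with $-c^2$ added to its right side. We claim that
\begin{equation}
|c|^2\ge N\equiv-\frac12{\rm Re}\,r_0-\frac1{2\kappa}-\frac{R^3}{3}\Big({\rm Im}\frac1a\Big)^2.
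\label{core}
\end{equation}

To prove this, let $H\Psi_b=0$ with $u_1\to r+a_b$, and let $H\Psi_g=g$ with $u_1$ tending to a constant. By the first step $\Psi_b\ge0$, and so $a_b=\int rh\,dr\ge0$. By Green's identity the constant is $\beta=\langle g|\Psi_b\rangle$, which is positive unless the core decouples. With $\Sigma=\langle g|\Psi_g\rangle$, the threshold solution is $\Psi=\Psi_b/a+c\,\Psi_g$, where
\begin{equation}
a=a_b+\frac{\beta^2}{\epsilon-\Sigma-i\mu\Gamma_c},\qquad
c=\frac{\beta}{a_b(\epsilon-\Sigma-i\mu\Gamma_c)+\beta^2}.
\label{ac}
\end{equation}
Condition (iii) requires $\epsilon>\Sigma$. Hence ${\rm Re}\,c>0$ and ${\rm Re}(1/a)>0$, and (\ref{key}) applies to ${\rm Re}\,\Psi$ with the source $\zeta=g\,{\rm Re}\,c$. Now
\[
\frac12{\rm Re}\,r_0=\int\big[({\rm Re}\,\psi)^2-({\rm Re}\,\Psi)^2\big]dr+\int\big[({\rm Im}\,\Psi)^2-({\rm Im}\,\psi)^2\big]dr-{\rm Re}\,c^2.
\]
The first integral exceeds $-1/2\kappa$. The integrand of the second is non-negative for $r>R$, and is at least $-r^2[{\rm Im}(1/a)]^2$ for $r<R$. The last term is at least $-|c|^2$. This gives (\ref{core}).

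Even for $R=2$ fm the last term of $N$ is only $0.007$ fm, and (\ref{data}) gives $N=0.47\pm0.09$ fm. In the same normalisation, (\ref{closed}) allows a purely molecular state an S-wave $D^*\bar D^*$ weight of at most $0.19$ fm. So the core can not be a small admixture, however the attraction between the mesons is chosen.

We come finally to hadro-charmonium \cite{DV,Mahajan,Voloshin}. Here the core is a $J/\psi$ inside excited light matter. It has $c\bar c$ spin one, so $g_1=0$, and it decays by shaking off a pion. This accounts for its affinity to $J/\psi\pi$, and one expects $\Gamma_c$ to be comparable to the observed width. The dominance of open charm decays \cite{DDstar} already speaks against a pure hadro-charmonium. It leaves open a mostly molecular state with a small admixture of a broad hadro-charmonium. Eq.~(\ref{core}) removes that possibility. From (\ref{ac}) we have exactly ${\rm Im}(1/a)=-\mu\Gamma_c|c|^2$, and hence
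\begin{equation}
\Gamma_c\le\frac{|{\rm Im}(1/a)|}{\mu N}=4.3\pm1.8\ {\rm MeV},
\label{width}
\end{equation}
where the errors in (\ref{data}) are treated as uncorrelated. This is an order of magnitude below the observed width. We have assumed that $J/\psi\pi$ is emitted by the core, as the hadro-charmonium picture has it. A cancellation against a comparably large direct $D\bar D^*\to J/\psi\pi$ amplitude is not covered. The bound holds for a tetraquark core as well, but nothing in that picture requires a large hidden charm width.

The same tests apply to the partner states. For $Z_{cs}(3985)$, with $SU(3)$ symmetry for the potentials, $1/\kappa=0.37$ fm. Ref.~\cite{CDG} finds ${\rm Re}\,r_0=-1.27\pm0.17$ fm and $a=1.03+0.05i$ fm. The bound (\ref{main}) is again violated, by $5.3$ times the error, and (\ref{width}) again gives about $4$ MeV. Since $\mu\Delta$ hardly depends on the heavy quark mass, the bound for $Z_b(10610)$ is nearly the same, $r_0>-0.40$ fm, provided that there is no $B\bar B^*$ bound state.

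To summarise, we have turned the objection to a molecule above threshold into the optimal inequalities (\ref{main}) and (\ref{global}). They include the $D^*\bar D^*$ channel at any range, and the first also includes a tensor force of any strength. The best present amplitude violates them. It can be accommodated by a barrier obeying (\ref{barrier}) or by a core obeying (\ref{core}). Such a core must be narrow in hidden charm, which leaves the tetraquark viable and goes against the hadro-charmonium suggestion of \cite{Mahajan}.

The inequalities are exact under the stated assumptions, but the conclusions about $Z(3900)$ depend on (\ref{data}), whose errors are statistical and refer to one parametrisation. Analyses that find a virtual state \cite{virtual} need not conflict with them. We have also not treated a very strong coupling to $J/\psi\pi$ \cite{HAL}, a tensor force that changes sign, or the retardation of the nearly on-shell exchanged pion. An independent determination of $r_0$, from the lattice or from $D\bar D^*$ momentum correlations \cite{Shi}, would show on which side of $-0.38$ fm it lies.

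\vskip 0.5cm
{\it Note}: Germani \cite{Germani} has recently extended Smorodinsky's theorem in a different direction. He shows that $r_0$ stays positive in one channel for an inner repulsive core with an attractive tail, when the scattering length exceeds the range. That result is complementary to (\ref{barrier}).

\end{document}
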